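\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{\textbf{An explicit Bernoulli coding of limit spaces\\ of self-similar groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\xmo}{X^{-\omega}}
\newcommand{\lims}{\mathscr{J}_G}
\newcommand{\limGs}{\mathcal{X}_G}
\newcommand{\si}{\mathsf{s}}
\newcommand{\muls}{\mathsf{m}}
\newcommand{\tile}{\mathscr{T}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\nucl}{\mathcal{N}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,X^*)$ be a contracting self-similar action, and let $(\lims,\si,\muls)$ be its limit
dynamical system with the self-similar measure. I.~Bondarenko and R.~Kravchenko deduced from the
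isomorphism theorem of Hoffman and Rudolph that this system is conjugate to the one-sided
Bernoulli $|X|$-shift. We give a short elementary proof in the same generality. The conjugacy is
written down explicitly in terms of the visits of an orbit to one small tile, and its
invertibility follows from a counting argument and the Borel--Cantelli lemma.
\end{abstract}

\section{Introduction}

Let $G$ be a group with a contracting self-similar action on the words over a finite alphabet $X$.
V.~Nekrashevych \cite{Nek} constructed from such an action a compact space $\lims$ with a
continuous self-map $\si$, which is a quotient of the shift on the space $\xmo$ of left-infinite
sequences. Sub-hyperbolic rational functions on their Julia sets arise in this way. The quotient
map $\pi$ carries the uniform Bernoulli measure to an invariant measure $\muls$ on $\lims$.

I.~Bondarenko and R.~Kravchenko \cite[Section~4]{BK} proved that $(\lims,\si,\muls)$ is always
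conjugate to the one-sided Bernoulli $|X|$-shift. The difficulty is that almost every point may
have several preimages under $\pi$, and then another coding has to be found. The proof in
\cite{BK} checks the tree very weak Bernoulli property and applies the theorem of C.~Hoffman and
D.~Rudolph \cite{HR}. That theorem is a one-sided counterpart of Ornstein's theory; it rests on
one-sided joinings, Rokhlin lemmas and a copying lemma, and it gives no formula for the
conjugacy. D.~Heicklen and C.~Hoffman \cite{HH} had used it for rational functions, where
R.~Ma\~n\'e \cite{Mane} had earlier treated a sufficiently suitable iterate by a direct method.

The aim of this paper is to prove the theorem of \cite{BK} without any isomorphism theory.
Section~\ref{section_Tiles} contains the definitions and three short lemmas on the tiles
$\T_v=\pi(\xmo v)$. In Section~\ref{section_Coding} we fix a suitable long word $u$ and color a
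point $z$ by the last letter of the shortest nonempty word $q$ such that $z\in\T_{uq}$. The
conjugacy sends a point to the sequence of colors along its orbit. Taking the preimage of color
$x$ amounts to appending $x$ to a code of the point, and the code has to be changed only at
visits to $\T_u$. These visits are rare, which leaves room to append to the codes of any two
points a word $c$ that makes their earlier letters irrelevant. Apart from the construction of
$\lims$, the proof uses only K\"onig's lemma and the Borel--Cantelli lemma. In
Section~\ref{section_Applications} we note that the word $c$ also gives the integrality theorem
of \cite{BK} for the measure of the digit tile.

The ingredients of the proof have well-known ancestors. Coloring the edges of a graph so that
some word synchronizes it is the method of R.~Adler, L.~Goodwyn and B.~Weiss \cite{AGW}, who also
let the color depend on a long block; it was developed for one-sided Markov chains by J.~Ashley,
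B.~Marcus and S.~Tuncel \cite{AMT}. These works are the closest to ours in method, although we
need no Markov model of $\lims$ and no road coloring theorem. The word $u$ is a marker in the
spirit of \cite{KS}. The word $c$ is a magic word \cite[Section~9.1]{LM}, and such a word is used
in \cite[Section~2]{BK} for the integrality theorem. Recovering a process from its independent
innovations by merging trajectories goes back to M.~Rosenblatt \cite{Ros}, and is familiar as
coupling from the past \cite{PW}. No result of these papers is used in the proof.

\section{Limit spaces and their tiles}\label{section_Tiles}

\textbf{Self-similar actions.} Let $X$ be an alphabet of $d\geq 2$ letters (for $d=1$ the limit
space is a point). We write $X^*$ for the set of finite words, $|v|$ for the length of a word,
and $\#A$ for the cardinality of a set. The space $\xmo$ of sequences $\ldots x_2x_1$ carries the
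product topology, the uniform Bernoulli measure $\nu$, and the shift
$\sigma(\ldots x_2x_1)=\ldots x_3x_2$.

A faithful action of $G$ on $X^*$ that preserves lengths is \textit{self-similar} if for all
$g\in G$ and $v\in X^*$ there is $g|_v\in G$ with $g(vt)=g(v)\,g|_v(t)$ for all $t\in X^*$. It is
\textit{contracting} if there is a finite set which, for each $g\in G$, contains $g|_v$ for all
long enough $v$. The least such set is the \textit{nucleus} $\nucl$. The set
$\nucl|_v=\{g|_v : g\in\nucl\}$ is contained in $\nucl$ for every $v$, so we may view $\nucl$ as a
graph with an edge from $g$ to $g|_x$ labeled by $(x,g(x))$ for each $g\in\nucl$ and $x\in X$. A
contracting action is fixed from now on.

\medskip\noindent\textbf{Limit dynamical system.} Two sequences $w,w'\in\xmo$ are equivalent if
$(w,w')$ labels a left-infinite path in $\nucl$. This is an equivalence relation, and the quotient
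$\lims$ is compact and metrizable \cite[Section~3.6]{Nek}; we fix a metric on it. Let
$\pi:\xmo\rightarrow\lims$ be the quotient map, and call $w$ a \textit{code} of $\pi(w)$. The map
$\si$ and the \textit{self-similar measure} $\muls$ are defined by $\si\pi=\pi\sigma$ and
$\muls=\pi_*\nu$. By cutting or prolonging a path we see that for $a,b\in\xmo$ and words $t,t'$
of equal length
\begin{equation}\label{eqn_paths}
\pi(at)=\pi(bt')\ \Longleftrightarrow\
\mbox{some path labeled by $(a,b)$ ends in a vertex $g$ with $g(t)=t'$.}
\end{equation}

\medskip\noindent\textbf{Tiles.} The compact set $\T_v=\pi(\xmo v)$ is a \textit{tile of level}
$|v|$. We have $\T_{pv}\subseteq\T_v$ for all words $p,v$. Since $\pi$ is uniformly continuous,
the largest diameter of a tile of level $n$ tends to $0$ as $n\rightarrow\infty$.

\begin{lemma}\label{lemma_preimages}
$\si^{-n}(\pi(w))=\{\pi(wv) : v\in X^n\}$ for every $w\in\xmo$. In particular,
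$\si^{-n}(\T_u)=\bigcup_{q\in X^n}\T_{uq}$ for every word $u$.
\end{lemma}
\begin{proof}
Clearly $\si^n(\pi(wv))=\pi(w)$. Conversely, if $\si^n(\pi(at))=\pi(w)$ with $|t|=n$, then some
path is labeled by $(a,w)$. If it ends in $g$, then $\pi(at)=\pi(w\,g(t))$ by (\ref{eqn_paths}).
\end{proof}

\begin{lemma}\label{lemma_marker}
There are arbitrarily long words $u$ such that $\T_{uq}\cap\T_{uq'}=\emptyset$ for all distinct
words $q,q'$ of equal length.
\end{lemma}
\begin{proof}
Choose a word $u$ fixed by as few elements of $\nucl$ as possible. An element that fixes $uq$
also fixes $u$, so by minimality $u$ and $uq$ are fixed by the same elements of $\nucl$. In
particular, $u$ can be taken arbitrarily long. If $\T_{uq}$ meets $\T_{uq'}$ and $|q|=|q'|$, then
$g(uq)=uq'$ for some $g\in\nucl$ by (\ref{eqn_paths}). This $g$ fixes $u$, hence it fixes $uq$,
and $q=q'$.
\end{proof}

\begin{lemma}\label{lemma_magic}
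There is a word $c$ such that, for every word $t$, all points of $\T_{ct}$ belong to the same
tiles of level at most $|t|$.
\end{lemma}
\begin{proof}
Choose $c$ for which the set $\nucl|_c$ is as small as possible. For every word $p$ we have
$\nucl|_{pc}\subseteq\nucl|_c$, and hence $\nucl|_{pc}=\nucl|_c$. Let $V(w)$ be the set of end
vertices of left-infinite paths whose first label is $w$. Then
\begin{equation}\label{eqn_magic}
V(ac)=\nucl|_c\quad\mbox{for every $a\in\xmo$}.
\end{equation}
Indeed, the inclusion $\subseteq$ is clear. Conversely, for every finite suffix $p$ of $a$, each
$g\in\nucl|_c=\nucl|_{pc}$ is the end of a path with first label $pc$, so $g\in V(ac)$ by
K\"onig's lemma.

By (\ref{eqn_paths}) and (\ref{eqn_magic}), the suffixes of length $|t|$ of the codes of
$\pi(act)$ are exactly the words $g(t)$ with $g\in\nucl|_c$. They do not depend on $a$.
\end{proof}

\section{Bernoulli coding of the limit space}\label{section_Coding}

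Let us fix a word $c$ as in Lemma~\ref{lemma_magic} and put $k=|c|$. Then fix a word $u$ as in
Lemma~\ref{lemma_marker}, whose length $\ell$ is so large that
\begin{equation}\label{eqn_length}
2(k+\ell)\cdot\#\nucl\cdot d^{-\ell}<d^{-k}.
\end{equation}
Let $Y$ be the Borel set of points whose $\si$-orbit visits $\T_u$ infinitely often. Then
$\si^{-1}(Y)=Y$, and $\muls(Y)=1$ because almost every sequence contains $u$ infinitely often.

\medskip\noindent\textbf{Coloring of preimages.} By Lemmas~\ref{lemma_preimages}
and~\ref{lemma_marker}, we have $\si^n(z)\in\T_u$ if and only if $z\in\T_{uq}$ for some
$q\in X^n$, and this word $q$ is unique. So the following definition makes sense.

\begin{defi}
Let $z\in Y$. The \textit{color} $\kappa(z)\in X$ is the last letter of the shortest
\textit{nonempty} word $q$ with $z\in\T_{uq}$. A code of $z$ is \textit{preferred} if it ends with
$uq$, where $q$ is the shortest, \textit{possibly empty}, word with $z\in\T_{uq}$.
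\end{defi}

The function $\kappa$ is Borel, and every point of $Y$ has a preferred code.

\begin{lemma}\label{lemma_step}
Let $w$ be a preferred code and $x\in X$. Then $\pi(wx)$ has color $x$. If
$\pi(wx)\notin\T_u$, then the code $wx$ is preferred.
\end{lemma}
\begin{proof}
Write $w=auq$, where $|q|$ is the first time $n\geq 0$ at which the orbit of $\pi(w)$ is in
$\T_u$. The first positive time at which the orbit of $\pi(wx)$ is in $\T_u$ equals $|qx|$, and
$wx$ ends with $uqx$. This gives both statements.
\end{proof}

By Lemmas~\ref{lemma_preimages} and~\ref{lemma_step}, every $z\in Y$ has exactly one preimage of
each color $x$. Denote it by $z\cdot x$, and define $z\cdot y$ for words $y$ by
$z\cdot\emptyset=z$ and $z\cdot yx=(z\cdot y)\cdot x$. Then $y\mapsto z\cdot y$ is a bijection
$X^n\rightarrow\si^{-n}(z)$. For any code $w$ of $z$, the surjection $v\mapsto\pi(wv)$ between the
same finite sets must be a bijection too. Hence for every Borel set $E\subseteq\lims$ and every
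$n$
\begin{equation}\label{eqn_measure}
\muls(E)=\int_{\xmo}\frac{\#\{v\in X^n : \pi(wv)\in E\}}{d^n}\,d\nu(w)
=\int_Y\frac{\#\{y\in X^n : z\cdot y\in E\}}{d^n}\,d\muls(z).
\end{equation}

\medskip\noindent\textbf{Parallel points.} Call two points $z,z'\in Y$ \textit{parallel} if, for
every word $y$, the points $z\cdot y$ and $z'\cdot y$ lie in a common tile of level $|y|$. In this
case $z\cdot y$ and $z'\cdot y$ are again parallel, because $\T_{pv}\subseteq\T_v$.

\begin{lemma}\label{lemma_parallel}
If $z,z'\in Y$ have preferred codes $act$ and $a'ct$ with $|t|=\ell$, then they are parallel.
\end{lemma}
\begin{proof}
Let us show that $\zeta=\pi(actv)$ and $\zeta'=\pi(a'ctv)$ have the same color for every nonempty
word $v$. By Lemma~\ref{lemma_magic}, applied to $\T_{ctv}$, they belong to the same tiles
$\T_{uq}$ with $1\leq|q|\leq|v|$. If they belong to such a tile, then the shortest such $q$
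determines both colors. Otherwise $\si^i(\zeta)\notin\T_u$ for $1\leq i\leq|v|$. Appending the
letters of $v$ to $act$ one at a time, we see from Lemma~\ref{lemma_step} that $\kappa(\zeta)$ is
the last letter of $v$. The same holds for $\zeta'$.

Now take a word $y$ and write $z\cdot y=\pi(actv)$ with $|v|=|y|$. Applying the above to all
nonempty prefixes of $v$, we get $z'\cdot y=\pi(a'ctv)$. Both points lie in $\T_v$.
\end{proof}

\begin{lemma}\label{lemma_merge}
Put $L=k+2\ell$. For any $z,z'\in Y$ there is $y\in X^L$ such that $z\cdot y$ and $z'\cdot y$ are
parallel.
\end{lemma}
\begin{proof}
Let $w$ be a code of $z$ and let $n\geq\ell$. If $v\in X^n$ and $\pi(wv)\in\T_u$, then by
(\ref{eqn_paths}) the word $v$ ends with $g(u)$ for some $g\in\nucl$. So the proportion of the
points of $\si^{-n}(z)$ that lie in $\T_u$ is at most $\#\nucl\cdot d^{-\ell}$, and likewise
for $z'$.

Choose $y\in X^L$ uniformly at random. The probability that $z\cdot y'\in\T_u$ or
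$z'\cdot y'\in\T_u$ for some prefix $y'$ of $y$ with $|y'|>\ell$ is at most the left side of
(\ref{eqn_length}). The probability that $y=pct$ for some $p,t\in X^\ell$ is the right side.
Hence there is a word $y=pct$ with no such prefix. Let $a$ and $a'$ be preferred codes of
$z\cdot p$ and $z'\cdot p$. By Lemma~\ref{lemma_step}, $act$ and $a'ct$ are preferred codes of
$z\cdot y$ and $z'\cdot y$, and Lemma~\ref{lemma_parallel} applies.
\end{proof}

\begin{theor}\label{theor_main}
For every contracting self-similar action $(G,X^*)$, the system $(\lims,\si,\muls)$ is conjugate
to the one-sided Bernoulli shift $(\xmo,\sigma,\nu)$. A conjugacy is given by
\[
\Psi(z)=\ldots\kappa(\si^2(z))\,\kappa(\si(z))\,\kappa(z),\qquad z\in Y.
\]
\end{theor}
\begin{proof}
The map $\Psi$ is Borel, $\Psi\si=\sigma\Psi$, and $\Psi(z\cdot y)=\Psi(z)y$. By
(\ref{eqn_measure}) the set $\Psi^{-1}(\xmo y)$ has measure $d^{-|y|}$ for every word $y$, so
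$\Psi_*\muls=\nu$. It remains to invert $\Psi$.

Fix a point $o\in Y$. For $j\geq 1$ and $w\in\xmo$ put $\Phi_j(w)=o\cdot y$, where $y$ is the
suffix of $w$ of length $2jL$. Let $E_j$ be the Borel set of points $\zeta\in Y$ such that no tile
of level $jL$ contains both $\zeta$ and $\Phi_j(\Psi(\zeta))$.

Take $z\in Y$, and read a uniformly random word $y\in X^{2jL}$ in blocks of length $L$, starting
from the pair $z,o$. Whatever the previous blocks were, the next block makes the current pair
parallel with probability at least $d^{-L}$ by Lemma~\ref{lemma_merge}, and a parallel pair stays
parallel. So the pair is parallel after the first $j$ blocks, except with probability at most
$(1-d^{-L})^j$. When it is, the points $z\cdot y$ and $o\cdot y=\Phi_j(\Psi(z\cdot y))$ lie in a
common tile of level $jL$, that is, $z\cdot y\notin E_j$. Now (\ref{eqn_measure}) gives
\[
\muls(E_j)\leq(1-d^{-L})^j.
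\]
By the Borel--Cantelli lemma almost every $\zeta$ lies in only finitely many $E_j$, and then
$\Phi_j(\Psi(\zeta))\rightarrow\zeta$ because the diameters of tiles tend to $0$.

Thus the Borel map $\Phi=\lim\Phi_j$, defined where the limit exists, satisfies
$\Phi(\Psi(\zeta))=\zeta$ for almost all $\zeta$. The Borel set of those $w$ for which
$\Psi(\Phi(w))$ is defined and equals $w$ then has a $\Psi$-preimage of measure $1$, so it has
$\nu$-measure $1$. Hence $\Phi$ is inverse to $\Psi$ up to sets of measure zero.
\end{proof}

\section{An application and an example}\label{section_Applications}

\textbf{Measure of the digit tile.} The limit $G$-space $\limGs$ is the quotient of
$\xmo\times G$ in which $(w,g)$ is identified with $(w',h)$ when a path labeled by $(w,w')$ ends
in $hg^{-1}$. The digit tile $\tile$ is the image of $\xmo\times\{1\}$, and $\mu$ is the image of
the product of $\nu$ and the counting measure. The following result is proved in \cite{BK}. The
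argument is theirs, and it is very brief once (\ref{eqn_magic}) is available.

\begin{prop}
$\mu(\tile)=\min_{v\in X^*}\#(\nucl|_v)$. In particular, $\mu(\tile)$ is an integer.
\end{prop}
\begin{proof}
A pair $(w,g)$ represents a point of $\tile$ exactly when $g^{-1}\in V(w)$, so
$\mu(\tile)=\int\#V(w)\,d\nu(w)$. Let the minimum be attained at $c$. Almost every $w$ has the
form $act$, and then $V(w)=\nucl|_{ct}$ by (\ref{eqn_magic}). This set is an image of
$\nucl|_c$, so by minimality it has exactly $\#(\nucl|_c)$ elements.
\end{proof}

\begin{example}
Let $X=\{0,1\}$ and let $G$ be the group of order two whose generator changes every letter. Then
$\nucl=G$, and $\pi$ identifies each sequence with its complement. So $\pi$ is two-to-one
everywhere and is not a conjugacy. Condition (\ref{eqn_length}) holds for $c=\emptyset$ and
$u=00000$. The color of $\pi(\ldots x_2x_1)$ is $x_1+\varepsilon\pmod 2$, where $\varepsilon$ is
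the letter of the rightmost block of five equal letters in $\ldots x_3x_2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGW} R.~L.~Adler, L.~W.~Goodwyn, B.~Weiss.
Equivalence of topological Markov shifts.
\textit{Israel J. Math.}, 27:49--63, 1977.

\bibitem{AMT} J.~Ashley, B.~Marcus, S.~Tuncel.
The classification of one-sided Markov chains.
\textit{Ergodic Theory Dynam. Systems}, 17:269--295, 1997.

\bibitem{BK} I.~V.~Bondarenko, R.~V.~Kravchenko.
Graph-directed systems and self-similar measures on limit spaces of self-similar groups.
arXiv:1001.2291, 2010.

\bibitem{HH} D.~Heicklen, C.~Hoffman.
Rational maps are $d$-adic Bernoulli.
\textit{Ann. of Math.}, 156:103--114, 2002.

\bibitem{HR} C.~Hoffman, D.~Rudolph.
Uniform endomorphisms which are isomorphic to a Bernoulli shift.
\textit{Ann. of Math.}, 156:79--101, 2002.

\bibitem{KS} M.~Keane, M.~Smorodinsky.
Bernoulli schemes of the same entropy are finitarily isomorphic.
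\textit{Ann. of Math.}, 109:397--406, 1979.

\bibitem{LM} D.~Lind, B.~Marcus.
\textit{An introduction to symbolic dynamics and coding}.
Cambridge University Press, 1995.

\bibitem{Mane} R.~Ma\~n\'e.
On the Bernoulli property for rational maps.
\textit{Ergodic Theory Dynam. Systems}, 5:71--88, 1985.

\bibitem{Nek} V.~Nekrashevych.
\textit{Self-similar groups}.
Mathematical Surveys and Monographs 117, American Mathematical Society, 2005.

\bibitem{PW} J.~G.~Propp, D.~B.~Wilson.
Exact sampling with coupled Markov chains and applications to statistical mechanics.
\textit{Random Structures Algorithms}, 9:223--252, 1996.

\bibitem{Ros} M.~Rosenblatt.
Stationary processes as shifts of functions of independent random variables.
\textit{J. Math. Mech.}, 8:665--681, 1959.

\end{thebibliography}

\end{document}
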